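\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-Adic multiresolution analysis]
{$p$-Adic multiresolution analysis\\ with arbitrary scaling functions}
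\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise all functions in $L^2(\bQ_p)$ that generate a multiresolution analysis (MRA), extending a theorem of Albeverio, Evdokimov and Skopina on test functions. We prove that the spectrum of a scaling function has measure either at most $1$ or infinite, and we give a criterion in each case. At measure exactly $1$ a new obstruction appears, and we construct band-limited functions for which it occurs. We also show that every compactly supported scaling function is a test function.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Since the work of Meyer and Mallat, most wavelet systems on the real line have been obtained from a multiresolution analysis (MRA), and an MRA is obtained from a single scaling function. A basic task of the theory is therefore to decide which functions are scaling functions.

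On the field $\bQ_p$ this task has a special feature: the standard set of shifts $I_p$ is not a group, so a refinement equation does not force the spaces of an MRA to be nested. The first $p$-adic wavelet basis is due to Kozyrev~\cite{Koz}. Shelkovich and Skopina~\cite{SS} defined $p$-adic MRAs and obtained this basis from the Haar MRA, and further scaling functions were found in~\cite{KSS}. Albeverio, Evdokimov and Skopina~\cite{AES,AES2} then settled the case of test functions. Call $E=\{\xi:\widehat\phi(\xi)\ne0\}$ the \emph{spectrum} of $\phi$. Their theorem says that a test function $\phi$ with $\widehat\phi(0)\neq0$ generates an MRA if and only if it is refinable and $E$ has measure $|E|\le1$. Later work dealt with Riesz bases coming from test scaling functions~\cite{AES3}, with band-limited orthogonal wavelet bases~\cite{ES}, and with wavelets that are not compactly supported~\cite{Ev}. We know of no criterion beyond test functions.

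This paper gives a criterion for every $\phi\in L^2(\bQ_p)$, with no assumption on support, regularity, stability or $\widehat\phi(0)$ (Theorem~\ref{main}). The conditions $pE\subset E$ and $\bigcup_jp^{-j}E=\bQ_p$ are clearly necessary. Under them, the answer depends on $|E|$ as follows.
\begin{itemize}
\item If $|E|<1$, then $\phi$ always generates an MRA.
\item If $|E|=1$, there is at most a one-dimensional obstruction, and we determine exactly when it prevents $\phi$ from generating an MRA.
\item If $1<|E|<\infty$, then $\phi$ never generates an MRA.
\item If $|E|=\infty$, then $\phi$ generates an MRA if and only if $\widehat\phi(\xi)=m(\xi)\widehat\phi(p\xi)$ with a mask $m$ that is entire along the cosets of $\bZ[1/p]$ and has frequencies in $[0,p-1]$.
\end{itemize}
The criterion of~\cite{AES} turns out to hold for all compactly supported $\phi$ (Corollary~\ref{compact}). For general $\phi$ it fails in both directions, for every $p$. There are scaling functions with $|E|=\infty$ (Example~\ref{ex}). There are also band-limited refinable functions with $|E|=1$ that satisfy both necessary conditions and generate no MRA (Theorem~\ref{exc}).

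We regard $I_p$ as a cut-and-project set and pass to the real line. This idea is the duality of Matei and Meyer~\cite{MM}, carried over to locally compact groups in~\cite{AACM}. For related completeness problems on $\bR$ see~\cite{BFLT}. On the line, the polynomials of~\cite{AES} are replaced by entire functions, and their zeros are counted with the ergodic theorem. The use of Cauchy transforms in Section~\ref{s3} follows the classical arguments of Krein and de~Branges on weighted approximation; see~\cite[Ch.~VI]{Koo}.

We use the standard facts of $p$-adic analysis from~\cite{VVZ} and of the theory of entire functions from~\cite{Lev}. The Haar measure is normalised by $|\bZ_p|=1$, and sets are considered up to null sets. The space $L^2(E)$ consists of the functions in $L^2(\bQ_p)$ that vanish off $E$. We put
$$
\chi(\xi)=e^{2\pi i\{\xi\}_p},\qquad e_a(\xi)=\chi(a\xi),\qquad \widehat f(\xi)=\int_{\bQ_p}\chi(\xi x)f(x)\,dx .
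$$
Test functions are the locally constant functions with compact support. The ring $\Gamma=\bZ[1/p]$ lies in both $\bQ_p$ and $\bR$. Inequalities and intervals refer to $\bR$, so that $I_p=\Gamma\cap[0,1)$. Intervals $J$ are bounded, and $|J|$ is the length. A complex variable is written $z=x+iy$.

\section{Multiresolution analysis}\label{s2}

\begin{definition}\label{mra}
For $\phi\in L^2(\bQ_p)$ put
$$
V_j=\overline{\spn}\{\phi(p^{-j}\cdot-a):a\in I_p\},\qquad j\in\bZ .
$$
The function $\phi$ \emph{generates an MRA}, or is a \emph{scaling function}, if

(a) $V_j\subset V_{j+1}$ for all $j$;

(b) $\bigcup_jV_j$ is dense in $L^2(\bQ_p)$;

(c) $\bigcap_jV_j=\{0\}$.

\noindent It is \emph{refinable} if $\phi\in V_1$.
\end{definition}

This agrees with the definition in~\cite{AES}, whose other two axioms hold by construction. We write
$$
\Phi=\widehat\phi,\qquad \Phi_j=\Phi(p^j\cdot),\qquad E=\{\Phi\ne0\},\qquad E_j=p^{-j}E,
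$$
so that $|E_j|=p^j|E|$. With $S(\Phi,J)=\overline{\spn}\{e_a\Phi:a\in\Gamma\cap J\}$ we have
$$
\widehat V_j=S(\Phi_j,[0,p^j))\subset L^2(E_j).
$$
Hence every scaling function satisfies
\begin{equation}\label{nec}
pE\subset E,\qquad \bigcup_{j\in\bZ}E_j=\bQ_p .
\end{equation}
Annihilators are taken with respect to the form $\int fk$. Thus $k\in L^2$ annihilates $S(\Phi,J)$ if and only if the Fourier transform of $k\Phi\in L^1$ vanishes on $\Gamma\cap J$.

The unitary operator $f\mapsto p^{-1/2}f(p\,\cdot)$ has no eigenvectors, since an eigenvector would have the same mass on all spheres $|\xi|_p=p^n$. So a dilation invariant subspace of dimension at most one is zero.

For a function $f$ on $\bQ_p$ put $f_\xi(\gamma)=f(\xi+\gamma)$, $\gamma\in\Gamma$. For $f\ge0$ and $n\in\bZ$ we have
\begin{equation}\label{tile}
\int_{\bZ_p}\ \sum_{\gamma\in\Gamma\cap[n,n+1)}f_\xi(\gamma)\,d\xi=\int_{\bQ_p}f .
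\end{equation}
The map $\xi\mapsto\xi+1$ is ergodic on $\bZ_p$, and so $\Gamma$ acts ergodically on $\bQ_p$. By~\eqref{tile} and Birkhoff's theorem, if $|E|<\infty$, then for a.e.\ $\xi$ the set $\Lambda_\xi=\{\gamma:\xi+\gamma\in E\}$ is locally finite in $\bR$, and
\begin{equation}\label{dens}
\#(\Lambda_\xi\cap[-r,r])=2|E|r+o(r).
\end{equation}

The following class takes the place of the trigonometric polynomials of bounded degree. For an interval $J$ with end points $\alpha\le\beta$ let $H_J(z)=2\pi\max(-\alpha y,-\beta y)$.

\begin{definition}\label{class}
An entire function $G$ has \emph{type $J$} if $|G(z)|\le C_\eps e^{H_J(z)+\eps|z|}$ for every $\eps>0$. A measurable function $F$ on $\bQ_p$ belongs to $\cE_J$ if, for a.e.\ $\xi$, the function $F_\xi$ extends from $\Gamma$ to an entire function of type $J$.
\end{definition}

The extension is unique, and we denote it by $F_\xi$ again. It is measurable in $\xi$, because its Taylor coefficients are limits of divided differences. For example, $(e_a)_\xi(z)=\chi(a\xi)e^{2\pi iaz}$, so $e_a\in\cE_J$ for $a\in\Gamma\cap J$. Clearly $\cE_J\cE_{J'}\subset\cE_{J+J'}$, and $F(p^j\cdot)\in\cE_{p^jJ}$ for $F\in\cE_J$.

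A measurable family of meromorphic functions $F_\xi$ is \emph{covariant} if $F_{\xi+\gamma}(z)=F_\xi(z+\gamma)$ for $\gamma\in\Gamma$. Elements of $\cE_J$ give such families. By ergodicity, a nonzero covariant family has $F_\xi\not\equiv0$ for a.e.\ $\xi$. Its \emph{density of zeros} is
$$
d(F)=\int_{\bZ_p}\#\{z:F_\xi(z)=0,\ 0\le x<1\}\,d\xi .
$$
If $d(F)=0$, then almost every $F_\xi$ has no zeros.

\begin{lemma}\label{zeros}
Let $F$ be a nonzero covariant family.

{\rm(1)} If $F\in\cE_J$, then $|\{\xi\in\bQ_p:F(\xi)=0\}|\le d(F)\le|J|$.

{\rm(2)} Suppose that $|E|<\infty$, that the poles of $F_\xi$ are simple and lie in $\Lambda_\xi$, and that $|F_\xi(z)|\le C_{\xi,\eps}|y|^{-1}e^{-H_J(z)+\eps|z|}$ for all $\eps>0$. Then $d(F)\le|E|-|J|$.

{\rm(3)} If $d(F-\lambda)=0$ for all $\lambda\in\bQ+i\bQ$, then $F_\xi(z)$ is a constant independent of $\xi$ and $z$.
\end{lemma}

\begin{proof}
Let $n(r)$ be the number of zeros of $F_\xi$ in $|z|\le r$. Apply Birkhoff's theorem to the number of zeros in $0\le x<1$, $|y|\le Y$, and let $Y\to\infty$. This gives $\liminf n(r)/2r\ge d(F)$ for a.e.\ $\xi$. The mean of $H_J$ over the circle $|z|=r$ is $2|J|r$. So Jensen's formula gives $d(F)\le|J|$ in (1) and, with~\eqref{dens}, gives (2). The first inequality in (1) follows from~\eqref{tile}.

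In (3), almost every $F_\xi$ omits a dense set of values, so it is constant by the open mapping theorem. The constant is a $\Gamma$-invariant function of $\xi$.
\end{proof}

We shall also use the compact group $\bS=(\bQ_p\times\bR)/\{(\gamma,-\gamma):\gamma\in\Gamma\}$. Its Haar measure is $d\xi\,dt$ on the fundamental domain $\bZ_p\times[0,1)$, and it is preserved by the automorphism $(\xi,t)\mapsto(p\xi,pt)$. The characters of $\bS$ are $e_a(\xi,t)=\chi(a\xi)e^{2\pi iat}$, $a\in\Gamma$. For a covariant family and fixed $y$, the map $(\xi,t)\mapsto F_\xi(t+iy)$ is a function on $\bS$, denoted by $F(\cdot+iy)$. Convolution in $t$ with the Poisson kernel $P_y$ multiplies $e_a$ by $e^{-2\pi|a|y}$. Hence $P_y*u\to\int_\bS u$ in $L^1(\bS)$ as $y\to\infty$, for every $u\in L^1(\bS)$.

\section{Spans of shifts}\label{s3}

In this section we describe $S(\Phi,J)$ through its annihilator. For $\sigma\in C_c^\infty(\bR)$ let $\kappa_\sigma(z)=\int\sigma(s)e^{2\pi isz}ds$. We call $c:\Gamma\to\bC$ \emph{tempered} if $\sum|c(\gamma)|/(1+\gamma^2)<\infty$. By~\eqref{tile}, $g_\xi$ is tempered for a.e.\ $\xi$ whenever $g\in L^1(\bQ_p)$.

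A tempered $c$ \emph{has the gap} $J=(\alpha,\beta)$ if $\sum c(\gamma)\kappa_\sigma(\gamma)=0$ for all $\sigma\in C_c^\infty(J)$. Its Cauchy transform with respect to this gap is
$$
\cC c(z)=\sum_{\gamma\in\Gamma}c(\gamma)\frac{\kappa_\rho(\gamma-z)}{z-\gamma},\qquad z\notin\bR,
$$
where $\rho\in C_c^\infty(J)$ and $\int\rho=1$. The series converges because
\begin{equation}\label{kap}
|\kappa_\rho(\gamma-z)|\le C\,\frac{(1+|z|)^2}{1+\gamma^2}\,\max_{s\in\supp\rho}e^{2\pi sy}.
\end{equation}
We have $iy\,\cC c(\gamma+iy)\to c(\gamma)$ as $y\to0$, so $\cC c\not\equiv0$ if $c\ne0$.

\begin{lemma}\label{cauchy}
Let $c$ be tempered with the gap $J=(\alpha,\beta)$.

{\rm(1)} $\cC c$ does not depend on $\rho$, and $|\cC c(z)|\le C_\eps|y|^{-1}e^{-H_J(z)+\eps|z|}$ for every $\eps>0$.

{\rm(2)} If $G$ has type $J'$ with $\overline{J'}\subset J$, and $\sum|c(\gamma)G(\gamma)|<\infty$, then
$$
\sum_\gamma c(\gamma)G(\gamma)=0,\qquad \sum_\gamma\frac{c(\gamma)G(\gamma)}{z-\gamma}=G(z)\,\cC c(z).
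$$

{\rm(3)} If $F$ has type $[\alpha',\beta']$ with $\beta'-\alpha'<\beta-\alpha$, and $cF$ is tempered, then $cF$ has the gap $(\alpha-\alpha',\beta-\beta')$ and $\cC(cF)=F\,\cC c$.
\end{lemma}

\begin{proof}
(1) For two admissible $\rho_1,\rho_2$ we have $\kappa_{\rho_1}(w)-\kappa_{\rho_2}(w)=w\kappa_\sigma(w)$ with $\sigma\in C_c^\infty(J)$. Also $\kappa_\sigma(\cdot-z)$ is the transform of $\sigma(s)e^{-2\pi isz}$. So the two series agree. For the estimate use~\eqref{kap}, with $\rho$ supported near $\alpha$ if $y>0$ and near $\beta$ if $y<0$.

(2) Consider
$$
\Psi(z)=\sum_\gamma\frac{c(\gamma)G(\gamma)}{z-\gamma}-G(z)\,\cC c(z)
=\sum_\gamma c(\gamma)\frac{G(\gamma)-G(z)\kappa_\rho(\gamma-z)}{z-\gamma}.
$$
The terms of the last series are entire, and it converges locally uniformly. There is $\eta>0$ with $H_{J'}-H_J\le-\eta|y|$. Hence by (1), $|\Psi(z)|\le C_\eps|y|^{-1}e^{\eps|z|}$ for all $\eps>0$, and $G\,\cC c$ decays exponentially along the imaginary axis. Averaging $\log|\Psi|$ over unit discs shows that $\Psi$ has exponential type zero. Since $\Psi(iy)\to0$ as $y\to\pm\infty$, the Phragm\'en--Lindel\"of theorem gives $\Psi\equiv0$. Multiplying by $z=iy$ and letting $y\to\infty$, we get the first identity.

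(3) Apply (2) to $G(w)=F(w)\kappa_\sigma(w-z)$, where $\sigma\in C_c^\infty(\alpha-\alpha',\beta-\beta')$. The first identity gives the gap. The second one, at $w=z$ and with $\int\sigma=1$, gives the formula.
\end{proof}

\begin{lemma}\label{transfer}
Let $g\in L^1(\bQ_p)$ and let $J$ be an open interval. Then $\widehat g=0$ on $\Gamma\cap J$ if and only if $g_\xi$ has the gap $J$ for a.e.\ $\xi$. If this holds with $J=(0,\beta)$, then the functions $(\cC g)_\xi=\cC g_\xi$ satisfy
$$
\cC g(\cdot+iy)\to-2\pi i\,\widehat g(0)\quad\text{in }L^1(\bS)\text{ as }y\to+\infty .
$$
\end{lemma}

\begin{proof}
For $k\in L^1(\bR)$, the function $(g\star k)(\xi,t)=\sum_\gamma g(\xi+\gamma)k(t-\gamma)$ is in $L^1(\bS)$. Unfolding the sum gives
$$
\int_\bS(g\star k)\,e_a=\widehat g(a)\int_\bR k(t)e^{2\pi iat}dt .
$$
For $k(t)=\kappa_\sigma(-t)$ the right side is $\widehat g(a)\sigma(a)$, and $g\star k$ is continuous in $t$ for a.e.\ $\xi$. Letting $\sigma$ run over a countable dense subset of $C_c^\infty(J)$, we obtain the first claim.

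For $y>0$ we have $\cC g(\cdot+iy)=g\star k_y$, where
$$
k_y(t)=\frac{\kappa_\rho(-t-iy)}{t+iy}=-2\pi i\int_\bR\Big(\int_s^\infty\rho\Big)e^{2\pi sy}e^{-2\pi ist}\,ds .
$$
So $\int_\bS\cC g(\cdot+iy)e_a$ equals $-2\pi i\,\widehat g(a)e^{2\pi ay}$ for $a\le0$ and vanishes for $a>0$. Hence $\cC g(\cdot+i+iy)=P_y*\cC g(\cdot+i)$, which tends to $-2\pi i\,\widehat g(0)$.
\end{proof}

For a measurable set $E$ put
$$
\cN(E)=\{g\in L^1(\bQ_p):\ g=0\text{ off }E,\ \ \widehat g=0\text{ on }I_p\}.
$$

\begin{theorem}\label{small}
If $|E|<1$, then $\cN(E)=\{0\}$. If $|E|=1$, then $\dim\cN(E)\le1$, and a nonzero element of $\cN(E)$ is nonzero a.e.\ on $E$.
\end{theorem}

\begin{proof}
Let $|E|\le1$ and $0\ne g\in\cN(E)$. The functions $\cC g_\xi$, taken with respect to the gap $(0,1)$, form a covariant meromorphic family. Their poles are simple and lie at the points $\gamma$ with $g(\xi+\gamma)\ne0$. Lemmas~\ref{cauchy}(1) and~\ref{zeros}(2) give
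$$
0\le d(\cC g)\le|\{g\ne0\}|-1 .
$$
So $|E|=1$, $g\neq0$ a.e.\ on $E$, and almost every $\cC g_\xi$ has no zeros.

Suppose that $g'\in\cN(E)$ is not a multiple of $g$. The same conclusions hold for each $g'-\lambda g$. Hence $\cC g'/\cC g-\lambda=\cC(g'-\lambda g)/\cC g$ has no zeros. By Lemma~\ref{zeros}(3), $\cC g'/\cC g$ is constant, a contradiction.
\end{proof}

\begin{definition}
A set $E$ is \emph{exceptional} if $|E|=1$ and $\cN(E)\ne\{0\}$. In this case $g_E$ denotes a nonzero element of $\cN(E)$.
\end{definition}

\begin{corollary}\label{V0}
Let $|E|\le1$. If $E$ is exceptional and $k=g_E/\Phi\in L^2(E)$, then $\widehat V_0=\{f\in L^2(E):\int fk=0\}$. Otherwise $\widehat V_0=L^2(E)$.
\end{corollary}

Indeed, $k\in L^2(E)$ annihilates $\widehat V_0$ exactly when $k\Phi\in\cN(E)$.

\begin{remark}\label{formula}
The function $g_E$ can be computed from $E$. The entire function $1/\cC(g_E)_\xi$ has simple zeros exactly on $\Lambda_\xi$. By Lemma~\ref{cauchy}(2) with $G=\kappa_\rho$, it is of bounded type in both half-planes. So it is in the Cartwright class by Krein's theorem. For $\xi\in E$ it is therefore a constant multiple of
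$$
G_\xi(z)=z\,e^{i\tau z}\lim_{R\to\infty}\prod_{\lambda\in\Lambda_\xi,\ 0<|\lambda|<R}\Big(1-\frac z\lambda\Big)
$$
with real $\tau$; see~\cite[Lectures 16, 17]{Lev}. By~\eqref{dens} and Lemma~\ref{cauchy}(1) on the imaginary axis, $\tau=\pi$. Comparing residues, we get $g_E(\xi+\gamma)=g_E(\xi)/G_\xi'(\gamma)$ for $\gamma\in\Lambda_\xi$.
\end{remark}

\begin{remark}\label{open}
A compact open set is never exceptional. Indeed, let $E$ consist of $p^N$ cosets $\xi_l+p^N\bZ_p$, and let $g_l$ be the restrictions of $g\in\cN(E)$ to them. For $a\in\Gamma\cap[0,p^{-N})$ and $0\le n<p^N$ we have
$$
0=\widehat g(a+np^{-N})=\sum_l\chi(\xi_lp^{-N})^n\,\widehat g_l(a).
$$
This is a Vandermonde system, so $\widehat g_l(a)=0$. These $e_a$ give all characters of $p^N\bZ_p$, whence $g_l=0$.
\end{remark}

We turn to large spectra.

\begin{theorem}\label{large}
If $|E|>|J|$, then every $f\in S(\Phi,J)$ has the form $f=F\Phi$ with $F\in\cE_J$.
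\end{theorem}

\begin{proof}
Let $\alpha,\beta$ be the end points of $J$. Choose $M$, $\delta>0$ and a set $A\subset B:=p^{-M}\bZ_p$ such that $\inf_A|\Phi|>0$ and $|A|>|J_1|$, where $J_1=(\alpha-\delta,\beta+\delta)$. Put $L=p^{-M}\bZ$.

First we show that for a.e.\ $\xi\in B$ there is a nonzero $c\in\ell^2(L)$ that has the gap $J_1$ and is supported on $\{\gamma:\xi+\gamma\in A\}$. This is the usual comparison of projections by a trace. Let $\Pi_\xi$ be the projection of $\ell^2(L)$ onto the sequences with this support. Let $Q$ be the projection that multiplies the Fourier series $\sum c(\gamma)e^{2\pi is\gamma}$ by the indicator of $J_1+p^M\bZ$. Let $U_\xi$ be the partial isometry in the polar decomposition of $Q\Pi_\xi$. Its matrix satisfies $U_\xi(\gamma,0)=U_{\xi+\gamma}(0,-\gamma)$. Therefore
$$
\int_B\langle U_\xi^*U_\xi\delta_0,\delta_0\rangle\,d\xi=\int_B\langle U_\xi U_\xi^*\delta_0,\delta_0\rangle\,d\xi
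\le\int_B\langle Q\delta_0,\delta_0\rangle\,d\xi=|J_1| .
$$
On the other hand, $\int_B\langle\Pi_\xi\delta_0,\delta_0\rangle d\xi=|A|>|J_1|$. So $U_\xi^*U_\xi\ne\Pi_\xi$ on a set of positive measure. This set is invariant under the dense subgroup $L$ of $B$, so it has full measure. For such $\xi$ there is $c\ne0$ with $\Pi_\xi c=c$ and $Qc=0$, as required.

Now take finite combinations $F_n$ of the $e_a$, $a\in\Gamma\cap J$, with $\sum_n\|F_n\Phi-f\|_2<\infty$. Then $F_n\to f/\Phi$ a.e.\ on $E$, and $\sup_n|F_n|$ is integrable over $A$. Fix a typical $\xi\in B$, take $c$ as above, and write $F_n(z)$ for $(F_n)_\xi(z)$. The sequences $cF_n$ converge pointwise and have a common tempered majorant. By Lemma~\ref{cauchy}(3) they have the gap $(-\delta,\delta)$, and $D_n=F_nD$, where
$$
D_n(z)=\sin(\pi p^Mz)\,\cC(cF_n)(z),\qquad D(z)=\sin(\pi p^Mz)\,\cC c(z)\not\equiv0 .
$$
By~\eqref{kap}, the functions $D_n$ and $D$ are entire and bounded by $C(1+|z|)^2e^{C|y|}$ uniformly in $n$. Moreover, $D_n$ converges locally uniformly. By the maximum principle, so does $F_n$. Its limit $F_\xi$ is an entire quotient of two functions of exponential type, and hence is of exponential type.

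On the real line we have $|F_n|\le W:=C(1+x^2)/|D(x)|$, and $\log^+W$ is integrable against $dx/(1+x^2)$. In each half-plane, $\log|F_n|-H_J$ is subharmonic and bounded above. Hence
$$
\log|F_\xi(z)|\le H_J(z)+(P_{|y|}*\log^+W)(x).
$$
The last term is $o(|z|)$ on every non-real ray. The indicator of $F_\xi$ is continuous, so it is at most $H_J$ in all directions. Thus $F_\xi$ has type $J$. Since $B+\Gamma=\bQ_p$, the limit $F=\lim F_n$ exists a.e.\ on $\bQ_p$ and belongs to $\cE_J$, and $f=F\Phi$.
\end{proof}

\section{Scaling functions}\label{s4}

For large spectra the decisive condition is
\begin{equation}\label{mask}
\Phi(\xi)=m(\xi)\Phi(p\xi)\quad\text{for some }m\in\cE_{[0,p-1]} .
\end{equation}
Under this condition $\Phi_j=m_j\Phi_{j+1}$, where $m_j=m(p^j\cdot)\in\cE_{[0,p^{j+1}-p^j]}$. Lemma~\ref{cauchy}(3) then gives the following rule for a.e.\ $\xi$. Suppose that $c_j=h\cdot(\Phi_j)_\xi$ and $c_{j+1}=h\cdot(\Phi_{j+1})_\xi$ are tempered, where $h:\Gamma\to\bC$, and that $c_{j+1}$ has the gap $(0,p^{j+1})$. Then
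\begin{equation}\label{rule}
c_j\text{ has the gap }(0,p^j),\qquad \cC c_j=(m_j)_\xi\,\cC c_{j+1}.
\end{equation}

\begin{proposition}\label{pnec}
If $|E|>1$ and $V_0\subset V_1$, then \eqref{mask} holds and $|E|=\infty$.
\end{proposition}

\begin{proof}
We have $|E_1|>p$. By Theorem~\ref{large}, for each $a\in I_p$ there is $F_a\in\cE_{[0,p]}$ with $e_a\Phi=F_a\Phi_1$. The function $e_{-a}F_a-e_{-b}F_b$ vanishes on $E_1$ and lies in $\cE_J$ with $|J|=p+|a-b|$. By Lemma~\ref{zeros}(1) it is zero when $|a-b|$ is small. So $m=e_{-a}F_a$ does not depend on $a$, and $m\in\cE_{[-a,p-a]}$ for every $a\in I_p$. Using $a=0$ in the upper half-plane and $a$ close to $1$ in the lower one, we get $m\in\cE_{[0,p-1]}$.

The function $m$ is nonzero and vanishes on $E_1\setminus E$. If $|E|<\infty$, this set has measure $(p-1)|E|>p-1$, contrary to Lemma~\ref{zeros}(1).
\end{proof}

\begin{proposition}\label{pa}
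Condition \eqref{mask} implies axiom {\rm(a)}.
\end{proposition}

\begin{proof}
It is enough to show that $V_0\subset V_1$. Let $k\in L^2$ annihilate $\widehat V_1$, and put $g_j=k\Phi_j\in L^1$. Then $\widehat g_1=0$ on $\Gamma\cap[0,p)$. By Lemma~\ref{transfer} and~\eqref{rule}, $\widehat g_j=0$ on $\Gamma\cap(0,p^j)$ for $j=0,-1$, and
$$
\cC g_0=m\,\cC g_1,\qquad \cC g_{-1}=m_{-1}\,\cC g_0 .
$$
It remains to prove that $\widehat g_0(0)=0$. Suppose not, and let $y\to+\infty$. By Lemma~\ref{transfer}, $\cC g_1(\cdot+iy)\to0$, while $\cC g_0(\cdot+iy)$ tends to a nonzero constant. So $|m(\cdot+iy)|\to\infty$ in measure on $\bS$. The function $m_{-1}(\cdot+iy)$ has the same distribution as $m(\cdot+iy/p)$. Hence $|\cC g_{-1}(\cdot+iy)|\to\infty$ in measure, which contradicts Lemma~\ref{transfer}.
\end{proof}

\begin{proposition}\label{pc}
If $|E|=\infty$, then axiom {\rm(a)} implies axiom {\rm(c)}.
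\end{proposition}

\begin{proof}
The space $\bigcap\widehat V_j$ is dilation invariant, so it suffices to show that it cannot contain two linearly independent functions $f,f'$. By Theorem~\ref{large}, for $j\ge0$ we would have $f=F_j\Phi_{-j}$ and $f'=F'_j\Phi_{-j}$ with $F_j,F_j'\in\cE_{[0,p^{-j}]}$. The function $F_0F_j'-F_0'F_j$ vanishes on the set $E_{-j}\subset E$ of infinite measure. So it is zero, by Lemma~\ref{zeros}(1). Thus the meromorphic family $R=F_j'/F_j$ does not depend on $j$. For every $\lambda$ and $j$,
$$
d(R-\lambda)\le d(F_j'-\lambda F_j)\le p^{-j}.
$$
By Lemma~\ref{zeros}(3), $R$ is constant, and $f'=Rf$.
\end{proof}

Axiom (b) is harder. In~\cite{AES} it is derived from the invariance of $\bigcup V_j$ under all shifts, which is not available here.

\begin{proposition}\label{pb}
If \eqref{mask} holds and $\bigcup E_j=\bQ_p$, then axiom {\rm(b)} holds.
\end{proposition}

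\begin{proof}
For a.e.\ $\xi$ define a closed subspace of $\ell^2(\Gamma)$ by
$$
X_j(\xi)=\overline{\{\kappa_\sigma\cdot(\Phi_j)_\xi:\ \sigma\in C_c^\infty(0,p^j)\}} .
$$
By~\eqref{rule}, every $h\in\ell^2(\Gamma)$ that annihilates $X_{j+1}(\xi)$ annihilates $X_j(\xi)$. So these spaces increase with $j$. Let $\Pi_j(\xi)$ be the orthogonal projections onto them, and let $\Pi(\xi)$ be the strong limit as $j\to\infty$. All these operators depend measurably on $\xi$.

\emph{Step 1: $\Pi(\xi)$ is the identity for a.e.\ $\xi$.} Put $T(\eta,b)=\langle\Pi(\eta)\delta_b,\delta_0\rangle$. The space $X_j(\xi+\gamma)$ is a shift of $X_j(\xi)$, and $v\in X_j(p\xi)$ if and only if $v(p\,\cdot)\in X_{j+1}(\xi)$. Therefore
\begin{equation}\label{cov}
\langle\Pi(\xi)\delta_{\gamma+b},\delta_\gamma\rangle=T(\xi+\gamma,b),\qquad T(p\eta,pb)=T(\eta,b).
\end{equation}

Let $r$ be multiplication by $r(\gamma)=1/(\gamma-i)$. If $\sigma\in C_c^\infty(0,p^j)$ and $\kappa_\sigma(i)=0$, then $\kappa_\sigma(z)/(z-i)=\kappa_{\sigma_1}(z)$ with $\sigma_1\in C_c^\infty(0,p^j)$. So $(1-\Pi_j)r\Pi_j$ has rank at most one, and the same is true for $r^*$ in place of $r$. Hence the commutator
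$$
r\Pi_j-\Pi_jr=(1-\Pi_j)r\Pi_j-\Pi_jr(1-\Pi_j)
$$
has trace norm at most $2$. Consider any family of pairs $(\gamma,\gamma')$ in which the first entries are distinct and the second entries are distinct. The trace norm bound and Fatou's lemma give
\begin{equation}\label{trace}
\sum_{(\gamma,\gamma')}|r(\gamma)-r(\gamma')|\,|\langle\Pi(\xi)\delta_{\gamma'},\delta_\gamma\rangle|\le2 .
\end{equation}

Fix $b\in\Gamma\setminus\{0\}$ and a set $A=\{\eta:|\eta|_p=p^l,\ |\eta+b|_p=p^{l'}\}$. Take the pairs $(\gamma,\gamma+p^{-n}b)$ with $n\ge0$, $\gamma\in I_p$ and $\xi+\gamma\in p^{-n}A$. Either entry determines $n$, through the $p$-adic norm of its sum with $\xi$. So~\eqref{trace} applies. Also $|r(\gamma)-r(\gamma+p^{-n}b)|\ge c_bp^{-n}$ with $c_b>0$. Integrating~\eqref{trace} over $\xi\in\bZ_p$ and using~\eqref{tile} and~\eqref{cov}, we get
$$
2\ge c_b\sum_{n\ge0}p^{-n}\int_{p^{-n}A}|T(\eta,p^{-n}b)|\,d\eta=c_b\sum_{n\ge0}\int_A|T(\eta,b)|\,d\eta .
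$$
The terms of the last series are all equal, so they vanish. Thus $T(\cdot,b)=0$ a.e.\ for every $b\neq0$, that is, $\Pi(\xi)$ is diagonal. Since $\bigcup E_j=\bQ_p$, no coordinate vanishes on the whole range of $\Pi(\xi)$. This proves the claim.

\emph{Step 2.} The annihilator of $\bigcup\widehat V_j$ is dilation invariant. So it suffices to show that any two of its elements $k\ne0$ and $k'$ are proportional. Choose $j_0$ with $k\Phi_{j_0}\ne0$. For a.e.\ $\xi$ the sequences $c_j=(k\Phi_j)_\xi$ and $c'_j=(k'\Phi_j)_\xi$ have the gap $(0,p^j)$, and $c_{j_0}\ne0$. Fix $z\notin\bR$ with $\cC c_{j_0}(z)\ne0$. By~\eqref{rule}, the ratio $\lambda=\cC c_j'(z)/\cC c_j(z)$ is defined for $j\ge j_0$ and does not depend on $j$. The sequence
$$
h(\gamma)=\frac{k'(\xi+\gamma)-\lambda k(\xi+\gamma)}{z-\gamma}
$$
is in $\ell^2(\Gamma)$ by~\eqref{tile}. For $j\ge j_0$ and $\sigma\in C_c^\infty(0,p^j)$, Lemma~\ref{cauchy}(2) gives
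$$
\sum_\gamma h(\gamma)\kappa_\sigma(\gamma)\Phi_j(\xi+\gamma)=\kappa_\sigma(z)\big(\cC c_j'(z)-\lambda\,\cC c_j(z)\big)=0 .
$$
By Step 1, $h=0$. So $k'_\xi=\lambda(\xi)k_\xi$. The factor $\lambda(\xi)$ is measurable and $\Gamma$-invariant, and hence constant.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\phi\in L^2(\bQ_p)$ and $E=\{\widehat\phi\ne0\}$. The function $\phi$ generates an MRA if and only if $pE\subset E$, $\bigcup_{j\in\bZ}p^{-j}E=\bQ_p$, and one of the following holds.

{\rm(A)} $|E|<1$.

{\rm(B)} $|E|=1$ and, in case $E$ is exceptional and $k=g_E/\widehat\phi\in L^2(E)$, there is $\lambda\in\bC$ such that $k(p\xi)=\lambda k(\xi)$ for a.e.\ $\xi\in E$.

{\rm(C)} $|E|=\infty$ and $\widehat\phi(\xi)=m(\xi)\widehat\phi(p\xi)$ for some $m\in\cE_{[0,p-1]}$.
\end{theorem}

\begin{proof}
Conditions~\eqref{nec} are necessary, so we assume them. For $|E|>1$, the necessity of (C) is Proposition~\ref{pnec}, and its sufficiency follows from Propositions~\ref{pa}, \ref{pc} and~\ref{pb}.

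Let $|E|\le1$. Axiom (c) holds because $|E_j|\to0$ as $j\to-\infty$. If $\widehat V_0=L^2(E)$, then $\widehat V_j=L^2(E_j)$, and (a), (b) follow from~\eqref{nec}. By Corollary~\ref{V0}, the only remaining case is that $E$ is exceptional and $k\in L^2(E)$. Then
$$
\widehat V_j=\Big\{f\in L^2(E_j):\int f(\xi)k(p^j\xi)\,d\xi=0\Big\}.
$$
So (a) holds if and only if the restriction of $k(p\,\cdot)$ to $E$ is a multiple $\lambda k$ of $k$.

Assume this. Since $k\neq0$ a.e.\ on $E$ and $|E\setminus pE|>0$, the equality $|\lambda|^2\|k\|_2^2=p\int_{pE}|k|^2$ gives $0<|\lambda|^2<p$. If $u\in L^2$ annihilates all $\widehat V_j$, then $u=c_jk(p^j\cdot)$ on $E_j$, with constants satisfying $c_j=\lambda c_{j+1}$. Hence
$$
\int_{E_j}|u|^2=|c_0|^2\big(p/|\lambda|^2\big)^j\|k\|_2^2 .
$$
This is bounded in $j$ only if $c_0=0$. So $u=0$, and (b) holds.
\end{proof}

\begin{remark}
For $|E|=\infty$, condition~\eqref{mask} says that $\phi$ satisfies arbitrarily nearly a short refinement equation. More precisely, it holds if and only if, for every $\eps>0$,
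$$
\phi\in\overline{\spn}\{\phi(p^{-1}\cdot-a):\ a\in\Gamma,\ -\eps<a<1-p^{-1}+\eps\}.
$$
Indeed, under~\eqref{mask} Lemmas~\ref{transfer} and~\ref{cauchy}(3) show that any $k$ annihilating $S(\Phi_1,(-\eps,p-1+\eps))$ annihilates $\Phi$. Conversely, Theorem~\ref{large} gives a mask for each $\eps$, and all these masks coincide by Lemma~\ref{zeros}(1).
\end{remark}

\begin{example}\label{ex}
Case (C) occurs for every $p$. Let $m(\xi)=(2p)^{-1/2}(1+\frac12\chi(\xi))$. Put $\Phi=1$ on $|\xi|_p=1$, and extend $\Phi$ by $\Phi(\xi)=m(\xi)\Phi(p\xi)$. Let $a_n$ be the integral of $|\Phi|^2$ over $|\xi|_p=p^n$. On $\bZ_p$ we have $|m|^2=9/(8p)$, so $a_{n-1}=\frac89a_n$ for $n\le0$. Outside $\bZ_p$ the function $\Phi$ is constant on cosets of $\bZ_p$, and the mean of $|m|^2$ over a coset of $p^{-1}\bZ_p$ is $5/(8p)$. So $a_n=\frac58a_{n-1}$ for $n\ge2$. Thus $\Phi\in L^2$, $E=\bQ_p$, and $\phi$ generates an MRA.
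\end{example}

Such an example cannot have compact support.

\begin{proposition}\label{test}
Every nonzero compactly supported refinable function $\phi\in L^2(\bQ_p)$ is a test function with $\widehat\phi(0)\ne0$.
\end{proposition}

\begin{proof}
Let $\supp\phi\subset p^{-N}\bZ_p$, $N\ge0$. Then $\Phi$ is a square summable function of $\zeta=\chi(\xi/p^N)$, which runs over the roots of unity of $p$-power order. Restricting the relation $\phi\in V_1$ to $p^{-N}\bZ_p$, as in~\cite[Proposition~3.1]{AES}, we see that $\phi$ is a finite combination of the functions $\phi(p^{-1}\cdot-lp^{-N-1})$, $0\le l<p^{N+1}$. So $\Phi(\zeta)=P(\zeta)\Phi(\zeta^p)$ for a polynomial $P$. If $\Phi(1)=0$, iteration gives $\Phi=0$. Hence $\Phi(1)\ne0$ and $P(1)=1$.

The function
$$
T_n(\zeta)=\sum_{w^{p^n}=\zeta}\ \prod_{j=0}^{n-1}|P(w^{p^j})|^2
$$
is a trigonometric polynomial of degree at most $\deg P$, and $T_n(1)\ge1$. For a root of unity $\zeta\ne1$ of $p$-power order, the sets $\{w:w^{p^n}=\zeta\}$, $n\ge1$, are disjoint. Therefore
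$$
|\Phi(\zeta)|^2T_n(\zeta)=\sum_{w^{p^n}=\zeta}|\Phi(w)|^2\to0 .
$$
If $\Phi(\zeta)\ne0$ for more than $2\deg P$ such $\zeta$, then $T_n\to0$ uniformly, which is false. So $\Phi$ has compact support.
\end{proof}

Together with Theorem~\ref{main} and Remark~\ref{open}, this gives the following statement, which contains the criterion of~\cite{AES}.

\begin{corollary}\label{compact}
A compactly supported function $\phi\in L^2(\bQ_p)$ generates an MRA if and only if it is refinable and $0<|E|\le1$. Every such $\phi$ is a test function.
\end{corollary}

\section{Construction of exceptional sets}\label{s5}

It is natural to ask whether exceptional sets exist. If they did not, (A) and (B) would merge into the condition $|E|\le1$. We show that they do exist, and that the restriction in (B) is needed even for refinable band-limited functions. We do not have a geometric description of all such sets.

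\begin{lemma}\label{poly}
For every $\eps\in(0,1)$ there is $A(\eps)>0$ with the following property. There are polynomials $f$ with $f(0)$ real and arbitrarily large, such that $\re f\ge-A(\eps)$ on the unit circle, and $\dist(f,2\pi i\bZ)<\eps$ on the circle outside a set of normalised measure less than $\eps$.
\end{lemma}

\begin{proof}
By Runge's theorem there is a polynomial $P$ with $|P(e^{i\theta})-i\theta|<\eps/2$ for $|\theta|\le\pi(1-\eps/6)$. After symmetrisation, its coefficients are real. For $L\ge1$ put
$$
f_0(\zeta)=L\,\frac{1+\zeta}{1-\zeta},\qquad S=e^{-f_0},\qquad f_1=f_0+P(S).
$$
The function $S$ is inner and $0<S(0)<1/2$. So the distribution of its boundary values has density at most $3$. Thus $S$ lies on the above arc outside a set of measure at most $\eps/2$. Where it does, $\dist(f_1,2\pi i\bZ)<\eps/2$. In the disc we have $\re f_1\ge-\max_{|\zeta|\le1}|P|$, a bound independent of $L$. Also $f_1(0)=L+P(e^{-L})$. Now let $f$ be a long Taylor polynomial of $f_1(r\zeta)$ with $r$ close to $1$, and put $A(\eps)=1+\max_{|\zeta|\le1}|P|$.
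\end{proof}

\begin{lemma}\label{hn}
For every $\delta>0$ there are finite combinations $h_n$ of the characters $e_a$, $a\ge0$, of $\bS$ such that
$$
M_n:=\int_\bS h_n\in\bR,\qquad M_n\to+\infty,\qquad \re h_n\ge-2,\qquad|\partial_th_n|\le\delta,
$$
and $u_n=e^{-h_n}$ converges a.e.\ to a function $u$ that is nonzero a.e.
\end{lemma}

\begin{proof}
Let $\eps_n=2^{-n}$, $A_n=A(\eps_n)$ and $h_1=2A_1$. Suppose that $h_n$ has been chosen with $M_n\ge2A_n$. Take $f$ from Lemma~\ref{poly} for $\eps_n$, with $M_n+f(0)\ge2A_{n+1}+n$. Choose a trigonometric polynomial $b$ on the circle such that $0\le b\le1$ and
$$
b\le\tfrac12\ \text{ where }\re f\le-2\eps_n,\qquad (1-b)\sup|h_n-M_n|<\eps_n\ \text{ where }\re f\ge-\eps_n .
$$
This is possible because the two sets are closed and disjoint. For $\omega=p^{-l}$ put
$$
h_{n+1}=M_n+f(e_\omega)+b(e_\omega)(h_n-M_n).
$$
If $l$ is large, the last term has only positive frequencies, so that $M_{n+1}=M_n+f(0)$. For large $l$ we also have $\sup|\partial_th_{n+1}|\le\sup|\partial_th_n|+\delta\eps_n$.

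Next, $\re h_{n+1}=b\re h_n+(1-b)M_n+\re f$. The sum of the last two terms is at least $-2\eps_n$: where $\re f<-2\eps_n$, we have $(1-b)M_n\ge A_n\ge-\re f$. By induction, $\re h_n\ge-2$ and $|\partial_th_n|\le\delta$ for all $n$.

Finally, $h_{n+1}-h_n=f-(1-b)(h_n-M_n)$, and $e_\omega$ is uniformly distributed on the circle. So $\dist(h_{n+1}-h_n,2\pi i\bZ)<2\eps_n$ outside a set of measure $\eps_n$. By the Borel--Cantelli lemma, $\prod u_{n+1}/u_n$ converges a.e.\ to a nonzero limit.
\end{proof}

\begin{remark}
The function $u$ has mean zero and is outer along almost every line in $\bS$. Functions of this kind are the subject of Helson's single generator problem, and the lemma appears to conflict with the negative answer to that problem stated in~\cite{Tan}. We use nothing from that theory, and the proof above is self-contained.
\end{remark}

The next step places the zeros of a trigonometric series according to the argument of $u$.

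\begin{proposition}\label{GX}
There are a power $q$ of $p$, a set $X\subset\bZ_p$ with $|X|=1/q$, and a nonzero function
$$
G=\sum_{a\in\Gamma,\ 0<a<1/q}c_ae_a\in L^2(\bZ_p),\qquad\sum|c_a|^2<\infty,
$$
that vanishes on $X$.
\end{proposition}

\begin{proof}
Let $q\ge4$ be a large power of $p$, let $\beta=1/q$, and take $h_n$ from Lemma~\ref{hn} with $\delta=q^{-2}$. If $N$ is a power of $p$, we identify an $N$-periodic function $v$ on $\bR$ with the function $(\xi,t)\mapsto v(l+t)$ on $\bS$, where $\xi\in\bZ_p$, $l\in\bZ$ and $l\equiv\xi\pmod N$. This preserves means. In the same way, $N$-periodic subsets of $\bZ$ are subsets of $\bZ_p$. Each $h_n$ has such a period $N=N_n\ge q$.

For a constant $\theta$ to be chosen later, put
$$
s_n(t)=\beta t+\pi^{-1}\im h_n(t)+\theta,\qquad d_n(t)=s_n(t)-\lfloor s_n(\lfloor t\rfloor)\rfloor,
$$
$$
X_n=\{l\in\bZ:\lfloor s_n(l)\rfloor>\lfloor s_n(l-1)\rfloor\}.
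$$
We have $|s_n'-\beta|\le q^{-2}$ and $s_n(t+N)=s_n(t)+\beta N$. So $d_n$ and $X_n$ are $N$-periodic, $0\le d_n<2$, and $X_n$ has $\beta N$ points in each period. Define
$$
G_n(z)=e^{-M_n}\prod_{l\in X_n\cap[0,N)}\big(1-e^{2\pi i(z-l)/N}\big)=\sum_{0\le a\le\beta}c_{n,a}e^{2\pi iaz}.
$$
Then $G_n=0$ on $X_n$, and $|c_{n,0}|=|c_{n,\beta}|=e^{-M_n}\to0$. In the upper half-plane $G_n=u_ne^{w_n}$, where
$$
w_n(z)=h_n(z)-M_n+\sum_{l\in X_n\cap[0,N)}\log\big(1-e^{2\pi i(z-l)/N}\big)
$$
has only positive frequencies. On the real line, $\im w_n$ jumps by $-\pi$ at the points of $X_n$ and has derivative $\pi s_n'$ elsewhere. Hence
\begin{equation}\label{imw}
\im w_n=\pi\Big(d_n-\int_\bS d_n\Big).
\end{equation}

\emph{Convergence.} The functions $e^{2\pi is_n}=e^{2\pi i\theta}e_\beta\,\overline{u}_n/u_n$ converge a.e.\ on $\bS$. They are uniformly Lipschitz in $t$, so for a.e.\ $\xi$ they converge for all $t$. Choose $\theta$ so that the limit at $(\xi,0)$ differs from $1$ for a.e.\ $\xi\in\bZ_p$; this excludes only countably many values. Then for a.e.\ $\xi$ the fractional parts of $s_n$ at integer $t$ converge. The increments of $s_n$ over intervals of length at most $1$ converge too, since they lie in $[0,1/2]$ and converge modulo $1$. Therefore $d_n$ converges a.e.\ on $\bS$, and $1_{X_n}\to1_X$ a.e.\ on $\bZ_p$ for a set $X$ with $|X|=\beta$. By~\eqref{imw}, $w_n$ converges in $L^2(\bS)$ to a function $w$.

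\emph{Boundedness.} The points where $s_n$ is an integer divide $\bR$ into intervals $[t_0,t_1)$ of length $q+O(1)$. On $[t_0+1,t_1)$ we have $d_n(t)=(t-t_0)/q+O(1/q)$. So the mean of $d_n$ over each interval is $\frac12+O(1/q)$. Take $y=q^2$. The kernel $P_y$ has total variation $O(1/y)$, whence $P_y*d_n=\frac12+O(1/q)$, with an absolute constant. By~\eqref{imw} we can fix $q$ so that $|\im w_n(\cdot+iy)|\le\pi/8$ for all $n$. Then
$$
\cos\frac\pi4\int_\bS\big|e^{2w_n(\cdot+iy)}\big|\le\re\int_\bS e^{2w_n(\cdot+iy)}=1 .
$$
Since $|u_n|\le e^2$ in the upper half-plane, the functions $G_n(\cdot+iy)$ are bounded in $L^2(\bS)$. Hence the sequences $(c_{n,a})_a$ are bounded in $\ell^2$.

Pass to a subsequence that converges weakly in $\ell^2$ to $(c_a)$. Then $c_0=c_\beta=0$. The functions $G_n(\cdot+iy)$ converge in measure to $(P_y*u)e^{P_y*w}$, so this is also their weak limit. It is not zero, because convolution with $P_y$ is injective. Thus $(c_a)\ne0$. The characters $e_a$, $a\in I_p$, are orthonormal on $\bZ_p$. So $G_n\to G\neq0$ weakly in $L^2(\bZ_p)$. Since $G_n1_{X_n}=0$ and $1_{X_n}\to1_X$ a.e., we get $G1_X=0$.
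\end{proof}

\begin{theorem}\label{exc}
For every $p$ there is an exceptional set $E$ with $p\bZ_p\subset E\subset p^{-1}\bZ_p$ and $pE\subset E$. Moreover:

{\rm(1)} there is a refinable function $\phi$ with $|\widehat\phi|=1_E$ that does not generate an MRA;

{\rm(2)} the spaces $V_j=\{f:\widehat f\in L^2(p^{-j}E),\ f(0)=0\}$ form an MRA with a band-limited scaling function, although they are not invariant under shifts.
\end{theorem}

\begin{proof}
Take $q$, $X$ and $G$ from Proposition~\ref{GX}. Put $N=p^2q$ and
$$
X'=-1+p^2X,\qquad B=p^{-1}+N\bZ_p,\qquad E=(\bZ_p\setminus X')\cup B .
$$
Then $|X'|=|B|=1/N$, so $|E|=1$. Both $p\bZ_p$ and $pB=1+pN\bZ_p$ lie in $\bZ_p\setminus X'$. Hence $pE\subset E$.

The set $D=p^{-1}\bZ_p\setminus(\bZ_p\cup B)$ consists of $N(p-1)-1$ cosets $\xi_l+N\bZ_p$. The trigonometric polynomial
$$
Q(\xi)=\prod_l\big(\chi(\xi/N)-\chi(\xi_l/N)\big)
$$
vanishes exactly on $D$ and has frequencies in $[0,p-1-1/N]$. The series
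$$
\widetilde G(\xi)=\sum_ac_a\chi\big(a(\xi+1)/p^2\big)
$$
has frequencies in $(0,1/N)$. It converges in $L^2(p^{-1}\bZ_p)$, because the characters $e_b$, $b\in\Gamma\cap[0,p)$, are orthogonal there. On $-1+p^2\bZ_p$ it equals $G((\xi+1)/p^2)$. Let $g=Q\widetilde G$ on $p^{-1}\bZ_p$ and $g=0$ elsewhere. Then $0\neq g\in L^2(E)$, and all frequencies $b$ of $g$ lie in $(0,p-1)$. For $a\in I_p$ we have $0<a+b<p$, so the integral of $e_{a+b}$ over $p^{-1}\bZ_p$ is zero. Thus $\widehat g=0$ on $I_p$. So $E$ is exceptional, with $g_E=g$.

(1) Split $E$ into two sets of equal mass for the measure $|g(p\xi)|\,d\xi$. Define a unimodular function $m$ on $E$ by $m(\xi)g(p\xi)=\pm|g(p\xi)|$, with opposite signs on the two sets. Different splittings give non-proportional functions, so we may assume that $m\,g(p\,\cdot)$ is not a multiple of $g$ on $E$. The set $E$ is the disjoint union of the sets $p^j(E\setminus pE)$, $j\ge0$. Put $\Phi=1$ on $E\setminus pE$, extend $\Phi$ to $E$ by $\Phi(p\xi)=\Phi(\xi)/m(\xi)$, and put $\Phi=0$ off $E$. Then $k=g/\Phi\in L^2(E)$, and
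$$
\Phi(\xi)k(p\xi)=m(\xi)g(p\xi),\qquad\xi\in E .
$$
The integral of the right side over $E$ is zero, so $\phi\in V_1$ by Corollary~\ref{V0}. But $k(p\,\cdot)=\lambda k$ on $E$ would give $m\,g(p\,\cdot)=\lambda g$. So $\phi$ fails condition (B) of Theorem~\ref{main}.

(2) Take $\widehat\phi=g$. Then $k=1_E$, and (B) holds with $\lambda=1$. The description of $V_j$ follows from Corollary~\ref{V0}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACM} E.~Agora, J.~Antezana, C.~Cabrelli and B.~Matei, \emph{Existence of quasicrystals and universal stable sampling and interpolation in LCA groups}, arXiv:1611.05804.

\bibitem{AES} S.~Albeverio, S.~Evdokimov and M.~Skopina, \emph{$p$-Adic multiresolution analysis and wavelet frames}, arXiv:0802.1079.

\bibitem{AES2} S.~Albeverio, S.~Evdokimov and M.~Skopina, \emph{$p$-Adic multiresolution analysis and wavelet frames}, J. Fourier Anal. Appl. \textbf{16} (2010), 693--714; see also arXiv:0810.1147.

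\bibitem{AES3} S.~Albeverio, S.~Evdokimov and M.~Skopina, \emph{$p$-Adic nonorthogonal wavelet bases}, Tr. Mat. Inst. Steklova \textbf{265} (2009), 7--18.

\bibitem{BFLT} S.~Bertolini, E.~Florit-Simon, L.~Liehr and M.~A.~Taylor, \emph{Universal completeness of exponentials}, arXiv:2609.20805.

\bibitem{Ev} S.~Evdokimov, \emph{On non-compactly supported $p$-adic wavelets}, J. Math. Anal. Appl. \textbf{443} (2016).

\bibitem{ES} S.~Evdokimov and M.~Skopina, \emph{On orthogonal $p$-adic wavelet bases}, J. Math. Anal. Appl. \textbf{424} (2015), 952--965.

\bibitem{KSS} A.~Yu.~Khrennikov, V.~M.~Shelkovich and M.~Skopina, \emph{$p$-Adic refinable functions and MRA-based wavelets}, J. Approx. Theory \textbf{161} (2009), 226--238.

\bibitem{Koo} P.~Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{Koz} S.~V.~Kozyrev, \emph{Wavelet theory as $p$-adic spectral analysis}, Izv. Math. \textbf{66} (2002), 367--376.

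\bibitem{Lev} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr. 150, Amer. Math. Soc., 1996.

\bibitem{MM} B.~Matei and Y.~Meyer, \emph{Simple quasicrystals are sets of stable sampling}, Complex Var. Elliptic Equ. \textbf{55} (2010), 947--964.

\bibitem{SS} V.~M.~Shelkovich and M.~Skopina, \emph{$p$-Adic Haar multiresolution analysis and pseudo-differential operators}, J. Fourier Anal. Appl. \textbf{15} (2009), 366--393.

\bibitem{Tan} J.~Tanaka, \emph{Invariant subspaces with no generator and a problem of H.~Helson}, arXiv:1403.0720.

\bibitem{VVZ} V.~S.~Vladimirov, I.~V.~Volovich and E.~I.~Zelenov, \emph{$p$-Adic Analysis and Mathematical Physics}, World Scientific, 1994.

\end{thebibliography}

\end{document}
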